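# Critical behavior of O(n)-symmetric systems with reversible mode couplings at large n: Instability against detailed-balance violation and a nonequilibrium fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model of Sasvári, Schwabl, and Szépfalusy with the order parameter and the conserved angular momenta held at different temperatures $T_S$ and $T_M$. One-loop calculations have found that detailed balance is restored at its critical point. We sum all orders of perturbation theory at $n=\infty$ and show that in this limit the equilibrium critical point is unstable for every $2<d<4$. The relevant eigenvalue follows exactly from a transcendental equation. It equals $0.084$ in three dimensions and starts at $\epsilon^2/8$ in $d=4-\epsilon$, so that it is invisible at one loop. We also find a nonequilibrium fixed point with $z=d/2+\eta$ and $\eta>0$, for which $z=1.594$ in three dimensions. Near four dimensions the flow reaches this fixed point when $T_S$ lies slightly below $T_M$.

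## I. INTRODUCTION

Many driven systems look thermal close to a continuous phase transition. This is known for nonconserved relaxational dynamics [1], and for driven condensates and related oscillatory systems [2]. Exceptions have been found in models with antagonistic couplings or time-crystalline order [3]. Most such statements rest on low orders of the expansion in $\epsilon=4-d$.

The standard example with reversible mode couplings is the $O(n)$-symmetric model of Sasvári, Schwabl, and Szépfalusy (SSS) [4], which contains models E ($n=2$) and G ($n=3$) [5,6]. Täuber and Rácz [7] coupled its order parameter and its conserved fields to baths with temperature ratio $\Theta=T_S/T_M$. At one loop they found that $\Theta$ flows to 1, and that the nonequilibrium fixed points $\Theta=0,\infty$ are unstable. This conclusion was extended to anisotropic noise [8] and to other dynamic universality classes [9]. To our knowledge, the two-temperature SSS model has not been treated beyond one loop.

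Here we treat it to all orders at $n=\infty$, for $2<d<4$, with three results.

(i) *Detailed balance is not restored.* At wavenumber $q$, a temperature difference produces relative corrections $(1-\Theta)q^{-\phi}$ to equilibrium scaling. We determine $\phi$ exactly and show that $0<\phi<(4-d)(d-2)/4$.

(ii) *There is a new fixed point.* It has $d/2<z<2$ and $\eta=z-d/2$, and it violates the fluctuation-dissipation theorem in the scaling limit.

(iii) *The one-loop theory is consistent with this* once two vertex functions of Ref. [7] are corrected. It then has a marginal nonequilibrium coupling at $n=\infty$, whose fate is decided at higher order.

The limit $n\to\infty$ is taken before the critical limit. We analyze the resulting equations asymptotically and estimate the discarded terms by power counting.

The large-$n$ limit of the equilibrium model was considered by Sasvári and Szépfalusy [10], and the summation of rainbow diagrams is a standard tool [11]. The search for power-law zero modes of a balance equation is borrowed from wave turbulence [12].

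Section II derives the large-$n$ equations. Section III extracts their critical behavior and compares it with the renormalization group (RG), and Sec. IV discusses the scope of the results. Four appendices contain the calculations.

## II. THE TWO-TEMPERATURE SSS MODEL AT LARGE n

### A. Langevin equations

The order parameter $S^\alpha$ and the conserved fields $M^{\alpha\beta}=-M^{\beta\alpha}$ obey [7]

$$\partial_tS^\alpha=gM^{\alpha\beta}S^\beta-\lambda\Big(r_0-\nabla^2+\frac u6\mathbf S^2\Big)S^\alpha+\zeta^\alpha ,\tag{2.1}$$

$$\partial_tM^{\alpha\beta}=-g\,(S^\alpha\nabla^2S^\beta-S^\beta\nabla^2S^\alpha)+D\nabla^2M^{\alpha\beta}+\zeta^{\alpha\beta}.\tag{2.2}$$

The independent Gaussian white noises have strengths $2\lambda T_S$ and $-2DT_M\nabla^2$. We set $T_M=1$ and $T_S=\Theta$, impose a momentum cutoff on $S$, and let $n\to\infty$ at fixed $\gamma=ng^2$ and $nu$. We write $\int_k=\int d^dk/(2\pi)^d$, whose radial measure is $K_dk^{d-1}dk$, and

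$$h=\epsilon/2\in(0,1).$$

### B. Dyson equations

Equation (2.2) is linear in $M$. Its solution is a free Gaussian field with correlator $e^{-Dp^2|t|}$, plus the induced part

$$\delta M^{\alpha\beta}(\mathbf p,t)=g\int^t\!dt'\,e^{-Dp^2(t-t')}\int_k[k^2-(\mathbf p-\mathbf k)^2]\,S^\alpha(\mathbf p-\mathbf k,t')S^\beta(\mathbf k,t').\tag{2.3}$$

Each $M$ line and each quartic vertex costs a factor $1/n$, which must be compensated by a closed index loop. Crossed $M$ lines and $S$ bubbles inserted into $M$ lines are therefore suppressed. Only the rainbow diagrams and the Hartree shift $r=r_0+u\langle\mathbf S^2\rangle/6$ survive.

Let $G(q,s)$ be the Laplace transform of the response to a force added to Eq. (2.1). Let $C(q,t)$ be the stationary correlation function of one component, and $\hat C(q,s)$ its Laplace transform. Then

$$G^{-1}(q,s)=s+\lambda(r+q^2)+\gamma\int_k\big[G+(q^2-k^2)\hat C\big]\big(k,\,s+D(\mathbf q-\mathbf k)^2\big).\tag{2.4}$$

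The first term in the bracket comes from contracting two free $M$ fields. The second comes from inserting Eq. (2.3) into Eq. (2.1) and contracting the two fields $S^\beta$. With bare propagators, Eq. (2.4) is the one-loop two-point function of Ref. [7]. In the same way, the effective noise correlator is

$$2\lambda\Theta\,\delta(t)+\gamma\int_kC(k,t)\,e^{-D(\mathbf q-\mathbf k)^2|t|}.$$

We split the inverse response as

$$G^{-1}=s+B(q,s)+q^2\Lambda(q,s),\tag{2.5}$$

$$\Lambda=\lambda\Theta+\gamma\int_k\hat C,\qquad B=\lambda[r+(1-\Theta)q^2]+\gamma\int_k(G-k^2\hat C),\tag{2.6}$$

where the integrands have the same arguments as in Eq. (2.4). We denote the real parts at $s=-i\omega$ by $\Lambda'$ and $B'$. The noise spectrum is $2\Lambda'$, so that

$$C(q,\omega)=2\Lambda'|G|^2,\qquad \frac{2\,\mathrm{Re}\,G}{C}=q^2+\frac{B'}{\Lambda'} .\tag{2.7}$$

For $\Theta=1$ these equations are solved by $B=r\Lambda$. The ratio in Eq. (2.7) then equals $r+q^2$ at all frequencies, which is the fluctuation-dissipation theorem.

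### C. An exact balance equation

The real part of a Laplace transform at $s=\rho-i\omega$ is the convolution of its boundary value with $P_\rho(\omega)=\rho/[\pi(\omega^2+\rho^2)]$. On the boundary,

$$\mathrm{Re}\,\hat C=|G|^2\Lambda',\qquad \mathrm{Re}(G-k^2\hat C)=|G|^2B'.$$

Hence $X=\Lambda'$ and $X=B'$ obey the same linear equation,

$$X(q,\omega)=X_0(q)+\gamma\int_k\int d\omega'\,P_{D(\mathbf q-\mathbf k)^2}(\omega-\omega')\,\big[|G|^2X\big](k,\omega'),\tag{2.8}$$

where $X_0$ is the respective bare term in Eq. (2.6). Define $\mu(\omega)=B'(0,\omega)/\Lambda'(0,\omega)$. At $q=0$, subtracting $\mu$ times the equation for $\Lambda'$ from that for $B'$ gives

$$\lambda[\Theta\mu(\omega)-r]=\gamma\int_k\int d\omega'\,P_{Dk^2}(\omega-\omega')\,|G(k,-i\omega')|^2\big[B'(k,\omega')-\mu(\omega)\Lambda'(k,\omega')\big].\tag{2.9}$$

## III. CRITICAL BEHAVIOR

### A. Infrared form of the equations

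The critical point is defined by $B(0,0)=0$. We seek scaling solutions with

$$\Lambda(0,s)\propto s^{-a},\qquad m(s)\equiv\frac{s+B(0,s)}{\Lambda(0,s)}\propto s^{2/z},\qquad 1<z<2 .$$

The conserved fields remain diffusive at $n=\infty$. A frequency $\omega$ thus defines two wavenumbers,

$$k_S=|m|^{1/2},\qquad k_D=(|\omega|/D)^{1/2},\qquad \vartheta=k_S/k_D\to0\quad(\omega\to0).$$

For $k\gg k_S$ one has $|G|^2\simeq k^{-4}|\Lambda|^{-2}$. Since $d<4$, the singular parts of Eqs. (2.6) and (2.8) come from $k\sim k_S$, while $k\sim k_D$ has relative weight $\vartheta^\epsilon$. This has three consequences.

First, the term $2D\,\mathbf q\cdot\mathbf k$ in the arguments of Eq. (2.6) may be dropped. Thus $\Lambda(q,s)\simeq\Lambda(0,s+Dq^2)$ and $B(q,s)\simeq B(0,s+Dq^2)+y_0Dq^2$. The constant $y_0$ is $\lambda(1-\Theta)/D$ plus an analytic contribution from large $k$. We put

$$\Lambda(s)=\Lambda(0,s),\qquad B(s)=B(0,s)+y_0s,\qquad Z=1-y_0 .$$

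This leaves $\mu$ unchanged and gives

$$G^{-1}\simeq Zs+B(s+Dq^2)+q^2\Lambda(s+Dq^2).\tag{3.1}$$

Second, $P_{Dk^2}$ acts as a delta function for $k\sim k_S$, and $\Lambda'\gg\lambda\Theta$. Equation (2.8) for $\Lambda'$ at $q=0$ therefore becomes

$$1=\gamma\int_k|G|^2=\frac{\pi\gamma K_d}{2\sin\pi h}\,\frac{\mathrm{Im}\,m^{1-h}}{|\Lambda|^2\,\mathrm{Im}\,m}.\tag{3.2}$$

Comparing powers of $\omega$ yields

$$az=h,\qquad b\equiv h-a>0.\tag{3.3}$$

Third, this dominant contribution cancels in Eq. (2.9), because the bracket vanishes at $k=0$, $\omega'=\omega$. For $k\ll k_D$ the $\omega'$ integral is reduced by a factor $Dk^2/|\omega|$, so the radial integrand behaves as $k^{d-3}$ between $k_S$ and $k_D$. Since $d>2$, Eq. (2.9) is governed by $k\sim k_D$, up to relative corrections $\vartheta^{d-2}$ and $\vartheta^\epsilon$. With $\rho=Dk^2$ it reads

$$\lambda\Theta\mu=\frac{\gamma K_dD^h}{2}\left\{\mathcal T\Big[\frac{\mathrm{Re}B}{|\Lambda|^2}\Big]-\mu\,\mathcal T\Big[\frac{\mathrm{Re}\Lambda}{|\Lambda|^2}\Big]\right\},\tag{3.4}$$

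$$\mathcal T[\Phi](\omega)=\int_0^\infty\frac{d\rho}{\rho^{1+h}}\left[\int d\omega'\,P_\rho(\omega-\omega')\,\Phi(\rho-i\omega')-\Phi(-i\omega)\right].$$

The terms $\Phi(-i\omega)$ cancel in Eq. (3.4) and merely make each integral converge. We have eliminated $r$ through $B(0,0)=0$, which replaces $P_\rho(\omega-\omega')$ by $P_\rho(\omega-\omega')-P_\rho(\omega')$ in the first $\mathcal T$. After this subtraction, microscopic wavenumbers add only terms of order $\omega^2$ and $\mu$.

### B. Power-law solutions

Set $\Lambda=\Lambda_0s^{-a}$ and $B=B_0s^{\sigma-a}$, so that

$$\mu=\frac{B_0}{\Lambda_0}\,\frac{\cos\frac\pi2(\sigma-a)}{\cos\frac\pi2a}\,|\omega|^\sigma .\tag{3.5}$$

Both integrals in Eq. (3.4) follow from a formula derived in Appendix A:

$$\mathcal T[\mathrm{Re}(s^\sigma\bar s^{\,a})]=-c_h\,I(\sigma,a)\,|\omega|^{\sigma+a-h},\qquad I(\sigma,a)=\frac{Y(\sigma)+Y(a)}{2\sin\frac\pi2(\sigma+a-h)} .\tag{3.6}$$

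Here $c_h=2^h|\Gamma(-h)|$ and $Y(x)=\Gamma(1+x)\sin(\pi x)/\Gamma(1+x-h)$. We further define

$$\kappa(x)=\frac{\Gamma(1+x)\,\sin\frac\pi2x}{\Gamma(1+x-h)\,\sin\frac\pi2(h-x)},\qquad R(\sigma)=\frac{\Gamma(1+\sigma)\,\cos\frac\pi2\sigma}{\Gamma(1+\sigma-h)\,\cos\frac\pi2(\sigma-h)} .$$

Since $I(0,a)=-\kappa(a)\cos\frac\pi2a$, the right-hand side of Eq. (3.4) equals

$$-\lambda\Big(\frac{\omega_\times}{|\omega|}\Big)^{b}\psi(\sigma)\,\mu,\qquad \omega_\times^b=\frac{\gamma K_dD^hc_h\cos\frac\pi2a}{2\lambda\Lambda_0},\tag{3.7}$$

where

$$\psi(\sigma)=\frac{I(\sigma,a)}{\cos\frac\pi2(\sigma-a)}+\kappa(a)=\frac{\sin\frac\pi2\sigma\;\cos\frac\pi2(\sigma-h)}{\sin\frac\pi2(\sigma-b)\,\cos\frac\pi2(\sigma-a)}\,\big[R(\sigma)+\kappa(a)\big].\tag{3.8}$$

The second form uses the identity

$$\cos\tfrac\pi2a\,\sin\tfrac\pi2b+\cos\tfrac\pi2(\sigma-a)\sin\tfrac\pi2(\sigma-b)=\sin\tfrac\pi2\sigma\cos\tfrac\pi2(\sigma-h).$$

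Because $b>0$, expression (3.7) dominates both the left-hand side of Eq. (3.4) and, for $\sigma<2$, the microscopic terms. The leading power must therefore satisfy $\psi(\sigma)=0$. In particular, $B$ cannot begin with an analytic term $\propto s$, which corresponds to $\sigma=1+a$, because

$$I(1+a,a)=-\frac{h\,Y(a)}{2(1+a-h)\cos\frac\pi2(2a-h)}<0 .\tag{3.9}$$

Appendix B shows that $\psi$ has exactly two zeros in the strip $0\le\mathrm{Re}\,\sigma<2$. One is $\sigma=0$, which is the mass perturbation $B\propto\Lambda$ and is removed by tuning to the critical point. The other is $\sigma_1=1+v$, where $v$ is the unique root in $(0,h)$ of

$$L(v)\equiv\frac{1+v}{1+v-h}\,\kappa(v)=\kappa(a).\tag{3.10}$$

The function $\kappa$ is increasing and its prefactor exceeds one. Therefore

$$v<a .\tag{3.11}$$

For small $\epsilon$, Eq. (B2) gives $a-v=a(h-a)+O(\epsilon^3)$.

### C. Instability of the equilibrium critical point

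In equilibrium $B=0$ at criticality, so $2/z=1+a$. Equation (3.3) then gives the familiar $z=d/2$, with $a=\epsilon/d$.

To first order in $1-\Theta$, Eq. (3.4) is a linear equation for $B$ in which $\Lambda$ takes its equilibrium form. Hence

$$B\simeq B_0\,s^{1-(a-v)},\qquad B_0\propto1-\Theta .$$

The amplitude is nonuniversal. To verify that this mode is actually excited, we calculate $B_0$ for small $D$ in Appendix C. It is nonzero and has the sign of $1-\Theta$.

By Eq. (3.11), $B$ overtakes the term $s$ in Eq. (2.5) at low frequencies. At $s\sim q^{d/2}$ the relative correction is $(1-\Theta)q^{-\phi}$, with

$$\phi=\frac d2\Big(\frac\epsilon d-v\Big),\qquad 0<\phi<\frac{(4-d)(d-2)}4 .\tag{3.12}$$

The upper bound is proved in Appendix B. *The temperature difference is thus a relevant perturbation for all $2<d<4$.*

Near four dimensions, $\phi=\epsilon^2/8+O(\epsilon^3)$. For $d=3$ we have $\kappa(1/3)=1.528$, $L(0.277)=1.527$, and $L(0.278)=1.540$. This gives $\phi=0.084$.

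### D. The nonequilibrium fixed point

Now suppose that $B$ dominates $Zs$. Then $m=B/\Lambda$ and $2/z=\sigma$, and Eq. (3.3) gives $a=h\sigma/2$. The full nonlinear equations (3.2) and (3.4) reduce to

$$L(v)=\kappa\Big(\frac{h(1+v)}2\Big),\qquad z=\frac2{1+v}.\tag{3.13}$$

This equation has exactly one root, which lies in $0<v<\epsilon/d$ (Appendix B). Hence $d/2<z<2$.

The solution is self-consistent. The inequality $z<2$ ensures $\vartheta\to0$. Moreover $B\propto s^{d/2z}$, so the neglected term $Zs$ is irrelevant, with correction exponent $z-d/2$. In the scaling region,

$$G^{-1}=\Lambda_0\,s^{-h/z}\big(q^2+m_0s^{2/z}\big),\tag{3.14}$$

where Eq. (3.2) fixes $\Lambda_0$ in terms of the nonuniversal constant $m_0>0$. As $2/z<2$, the response has no pole for $\mathrm{Re}\,s>0$.

The frequency integral of $C=2\Lambda'|G|^2$ converges, and gives $C(q,t=0)\propto q^{z+h-4}\equiv q^{-2+\eta}$. Therefore

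$$\eta=z-d/2>0,\tag{3.15}$$

whereas $\eta=0$ in equilibrium at $n=\infty$. Furthermore $\sigma-a=d/2z<1$, so the function (3.5) does not vanish. The ratio $2\,\mathrm{Re}\,G/C=q^2+\mu(\omega)$ then depends on $\omega/q^z$ at leading order, and no effective temperature restores the fluctuation-dissipation theorem.

Near four dimensions, $\eta=\epsilon^2/8+O(\epsilon^3)$. For $d=3$, the two sides of Eq. (3.13) are $1.272$ and $1.276$ at $v=0.254$, and $1.283$ and $1.278$ at $v=0.255$. Thus

$$z=1.594,\qquad\eta=0.094\qquad(d=3).$$

For small $\epsilon$ we can follow the entire crossover, provided $1-\Theta$ is so small that it occurs inside the scaling region. The local value of $z$ changes by $O(\epsilon^2)$, so $a=h/z$ changes only by $O(\epsilon^3)$. Equation (3.4) does not contain $Z$, and therefore $B\propto s^{1-\epsilon^2/16}$ throughout. With $s\propto e^{-zl}$, the ratio $y=B/(Zs+B)$ obeys, to leading order,

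$$\frac{dy}{dl}=\frac{\epsilon^2}8\,y(1-y).\tag{3.16}$$

For $T_S<T_M$ the flow leads from equilibrium, $y=0$, to the new fixed point $y=1$. For $T_S>T_M$ it runs away to negative values.

### E. Comparison with the one-loop RG

Let $w=\lambda/D$ and $f=K_4g^2/\lambda D$ denote running couplings. Appendix D gives, for any $n\ge2$,

$$\frac{d\ln\Theta}{dl}=f(1-\Theta)\left[\frac\Theta2+(n-1)\frac{1+3w+w^2}{(1+w)^3}+\frac{1+2w}{2(1+w)^2}\right].\tag{3.17}$$

The bracket differs from that of Ref. [7] but is still positive, so the one-loop stability found there survives at finite $n$. At the strong-scaling fixed point $f=\epsilon$, $w=2n-3$, the deviation $1-\Theta$ decays with the exponent $\epsilon\{1+(3n-4)/[4(n-1)^2]\}$.

For $1\ll w\ll n$, however, the coupling $F=nf/w$ approaches $\epsilon/2$ and $w$ grows at the rate $F$. According to Eq. (3.17), $1-\Theta$ decays at the same rate. The product $y=w(1-\Theta)$ is therefore marginal, in agreement with $\phi=O(\epsilon^2)$.

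This product does not decouple. With $U=nK_4u/6$, the flow equations for $u$ and $r$ in Ref. [7] reduce in this regime to $dU/dl=\epsilon U-U^2-F^2y$ and $1/\nu=2-U$. They give a line of fixed points with

$$1/\nu=2-\frac\epsilon2\big(1+\sqrt{1-y}\,\big).\tag{3.18}$$

Equation (3.18) provides an independent test of Sec. III A. Multiply $B$ by $1+e_Bs^{p-1}$ and $\Lambda$ by $1+e_\Lambda s^{p-1}$, with $p=O(\epsilon)$ and $a\simeq v\simeq h/2$. Linearizing Eq. (3.2) gives

$$2p\,e_\Lambda+h(y\,e_B-e_\Lambda)=0 .$$

In Eq. (3.4) we use $I(\sigma_1+p-1,a)\simeq(h+p)/p$, $I(\sigma_1,a+p-1)\simeq-1$, and $\kappa(a)\simeq1$, and obtain

$$(h+2p)\,e_B=h\,e_\Lambda .$$

Hence $p=\pm\frac h2\sqrt{1-y}$. The upper sign gives the more slowly decaying high-frequency tail, which is proportional to the distance from criticality. Thus $1/\nu=z(1-p)$, which reproduces Eq. (3.18) for all $y<1$.

## IV. SUMMARY AND CONCLUSIONS

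At $n=\infty$ the two-temperature SSS model does not return to equilibrium at its critical point. The relevant eigenvalue is given exactly by Eqs. (3.10) and (3.12), and the exponents of a new fixed point by Eqs. (3.13) and (3.15).

The origin of this behavior is a separation of time scales. The conserved fields are almost static for the critical modes. They mix wavevectors efficiently but hardly mix frequencies, so the order parameter can sustain a frequency-dependent "chemical potential" $\mu(\omega)$. The flow $\Theta\to1$ is consequently not sufficient for equilibration, since the deviation that matters is $w(1-\Theta)$.

We have shown that the new fixed point attracts the flow only near $d=4$, and we have not determined the transition for $T_S>T_M$. At finite $n$, the renormalization of $D$ sets in when $w\sim n$, that is, at lengths of order $n^{2/\epsilon}$ near equilibrium. Our results describe shorter scales. They show that the restoration of detailed balance cannot be uniform in $n$, but they do not imply an instability for $n=2$ or $3$. Whether the strong-scaling fixed point itself loses stability above some finite $n_c(d)$ remains open.

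## APPENDIX A: THE INTEGRAL (3.6)

Take first $\sigma,a<0$ with $\sigma+a>h-1$. Write $s^\sigma=\int_0^\infty dt\,t^{-\sigma-1}e^{-st}/\Gamma(-\sigma)$, and likewise $\bar s^{\,a}$ with a variable $t'$.

The convolution with $P_\rho$ supplies a factor $e^{-\rho|t-t'|}$, so the total damping is $e^{-2\rho\max(t,t')}$. The $\rho$ integral gives

$$\mathcal T=\frac{2^h\Gamma(-h)}{\Gamma(-\sigma)\Gamma(-a)}\int_0^\infty\! dt\,dt'\;t^{-\sigma-1}\,t'^{\,-a-1}\max(t,t')^h\cos\omega(t-t').$$

Put $x=h-\sigma-a\in(0,1)$. In the region $\tau=t-t'>0$ we need

$$\int_0^\infty dt'\,t'^{\,-a-1}(t'+\tau)^{h-\sigma-1}=\frac{\Gamma(-a)\Gamma(1-x)}{\Gamma(1+\sigma-h)}\,\tau^{x-1},$$

$$\int_0^\infty d\tau\,\tau^{x-1}\cos\omega\tau=\frac{\Gamma(x)\cos\frac\pi2x}{|\omega|^x}.$$

With the reflection formula, these produce the term $Y(\sigma)$ of Eq. (3.6). The region $t<t'$ produces $Y(a)$.

The subtraction of $P_\rho(\omega')$ involves an integral without a scale. It removes the divergence at large $|s|$ and yields the analytic continuation of the result to $h<\sigma+a<2+h$.

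## APPENDIX B: LOCATION OF THE ROOTS

*Reality.* We use an interlacing argument familiar from the theory of Lévy processes [13]. Let $\varsigma=\sigma+(1-h)/2$ and $\alpha_j=2j+(3-h)/2$. The duplication and reflection formulas give

$$R=2^h\frac{\Gamma(\frac{3+h}4+\frac\varsigma2)\,\Gamma(\frac{3+h}4-\frac\varsigma2)}{\Gamma(\frac{3-h}4+\frac\varsigma2)\,\Gamma(\frac{3-h}4-\frac\varsigma2)}=R_0\prod_{j\ge0}\frac{1-\varsigma^2/\alpha_j^2}{1-\varsigma^2/(\alpha_j+h)^2},\qquad R_0>0.\tag{B1}$$

For $\mathrm{Im}\,\varsigma^2>0$, the argument of each factor is minus the angle that $[\alpha_j^2,(\alpha_j+h)^2]$ subtends at $\varsigma^2$. These intervals are disjoint, so $-\pi<\arg R<0$. It follows that $R$ is negative only for real $\varsigma^2$ inside one of the intervals. In the strip $0\le\mathrm{Re}\,\sigma<2$ this means $\sigma=1+v$ with $0<v<h$, where $R=-L(v)$.

*Monotonicity.* The partial-fraction series for $\Gamma'/\Gamma$ and the cotangent give, for $0<x<h$,

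$$\frac{d\ln\kappa}{dx}=\frac1x+\frac1{h-x}+E(x),\qquad E(x)=\int_{x-h}^x dx'\sum_{j\ge1}\left[\frac1{(2j-1+x')^2}-\frac1{(2j-x')^2}\right].\tag{B2}$$

The integrand is decreasing and odd about $x'=1/2$, and the midpoint of the interval lies below $1/2$. Thus $E$ is positive and decreasing. Consequently

$$\frac{d\ln L}{dv}=\Big[\frac1v-\frac1{1+v-h}\Big]+\frac1{h-v}+\frac1{1+v}+E(v)>0 .\tag{B3}$$

Both $\kappa$ and $L$ increase from $0$ to $\infty$, so Eq. (3.10) has a unique root.

*Upper bound on $\phi$.* In equilibrium $a=h/(2-h)$, so $h-ha=2(h-a)$. Since $E>0$, Eq. (B2) implies $\kappa(ha)<\frac h2\kappa(a)$. Also,

$$\frac h2\,\frac{1+ha}{1+ha-h}<1,$$

as this is equivalent to $(1-h)(2-h)>0$. Hence $L(ha)<\kappa(a)$ and $v>ha$, which is the bound in Eq. (3.12).

*Equation (3.13).* Let $a=h(1+v)/2$. For $v\ge\epsilon/d$ we have $v\ge a$, and so $L(v)>\kappa(a)$. For $v<\epsilon/d$ we have $v<a$, and

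$$\frac{d\ln\kappa(a)}{dv}=\frac1{1-v}+\frac1{1+v}+\frac h2E(a)$$

is smaller than expression (B3) term by term. Thus $L(v)/\kappa(a)$ increases strictly from zero and crosses 1 exactly once.

## APPENDIX C: AMPLITUDE OF THE RELEVANT MODE

Equation (3.7) gives $\omega_\times\propto D^{d/(d-2)}$. For small $D$, both $k_D$ and $\vartheta$ are small at $\omega\sim\omega_\times$. We may then use Eq. (3.4) including its left-hand side, with $y_0=\lambda(1-\Theta)/D$. Frequencies $\omega\gtrsim D$, at which $k_D$ reaches the cutoff, change the effective $y_0$ only by a relative amount $(\omega_\times/D)^b\propto D^a$.

Choose units with $\omega_\times=1$. By Eq. (3.9), the term $y_0s$ in $B(s)$ acts as a source $y_0J|\omega|^{\sigma_0}$, where

$$\sigma_0=1+a-b=1+ha,\qquad J=-\frac{I(1+a,a)}{\Lambda_0\cos\frac\pi2a}>0 .$$

The bounds $ha<v<a$ state that $\sigma_0<\sigma_1<\sigma_0+b$. Fix $c\in(\sigma_0,\sigma_1)$ and write

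$$\mu(\omega)=\int_{\mathrm{Re}\,\sigma=c}\frac{d\sigma}{2\pi i}\,\hat\mu(\sigma)\,|\omega|^\sigma .$$

To first order in $1-\Theta$, Eq. (3.4) becomes

$$\int_{\mathrm{Re}\,\sigma=c}\frac{d\sigma}{2\pi i}\,\hat\mu(\sigma)\big[|\omega|^\sigma+\psi(\sigma)|\omega|^{\sigma-b}\big]=y_0J|\omega|^{\sigma_0}.$$

This holds if $\psi(\sigma)\hat\mu(\sigma)=-\hat\mu(\sigma-b)$, and if the only singularity of $\hat\mu$ in $c-b\le\mathrm{Re}\,\sigma\le c$ is a simple pole at $\sigma_0$ with residue $y_0J$.

The function $\psi$ has no winding along $\mathrm{Re}\,\sigma=c$. Each of the four trigonometric factors in Eq. (3.8) has a positive real part there, and their phases cancel at infinity because $b=h-a$. The factor $R+\kappa$ is positive at $\sigma=c$ and nonreal elsewhere by Eq. (B1). It is asymptotic to $|\mathrm{Im}\,\sigma|^h$ by Stirling's formula.

We may therefore define

$$\ln W(\sigma)=\int_{\mathrm{Re}\,\sigma'=c}\frac{d\sigma'}{2ib}\,\ln\psi(\sigma')\left[\cot\frac{\pi(\sigma-\sigma')}b-\cot\frac{\pi(\sigma_0-\sigma')}b\right].$$

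In the strip, $W$ is analytic, free of zeros, and of subexponential growth. It is positive on the real axis, and $W(\sigma_0)=1$. The Plemelj formula gives $W(\sigma-b)=\psi(\sigma)W(\sigma)$. The solution is thus

$$\hat\mu(\sigma)=\frac{\pi y_0J\,W(\sigma)}{b\,\sin[\pi(\sigma-\sigma_0)/b]} .$$

A decaying homogeneous solution divided by $W$ would be entire, antiperiodic, and of subexponential growth, and hence zero.

For $\omega\to0$ we shift the contour to the right. The first pole lies at $\sigma_1$, and gives

$$\mu\simeq\frac{\pi J\,W(\sigma_1-b)}{b\,|d\psi/d\sigma|_{\sigma_1}\,\sin[\pi(\sigma_1-\sigma_0)/b]}\;y_0\,|\omega|^{\sigma_1}.$$

Every factor multiplying $y_0$ is positive. By Eq. (3.5), $B_0$ is nonzero and has the sign of $1-\Theta$.

## APPENDIX D: ONE-LOOP VERTEX CORRECTIONS

Integrating over a momentum shell of logarithmic width $l$ multiplies the coefficients $\lambda$ and $D$ and the two noise strengths by

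$$Z_\lambda=1+(n-1)fl\left[\frac\Theta{1+w}-\frac{(1-\Theta)w}{(1+w)^3}\right],\qquad Z_{\tilde\lambda}=1+\frac{(n-1)fl}{1+w},$$

$$Z_D=1+\tfrac12f\Theta\,l,\qquad Z_{\tilde D}=1+\tfrac12f\Theta^2\,l .$$

These two-point results are those of Ref. [7].

Let $Z_1$ and $Z_2$ multiply the mode-coupling vertices in Eqs. (2.1) and (2.2). Their one-loop terms are linear in $T_S$ and $T_M$, and they vanish in equilibrium [6]. It suffices to calculate them at $T_S=0$ and multiply by $1-\Theta$. The index structure follows from

$$\langle MXM\rangle\propto X^T-\mathbb 1\,\mathrm{tr}X .$$

The unit matrix acquires a factor $-(n-1)$, but an antisymmetric matrix acquires only a factor $-1$.

In a uniform background $\bar M$, the self-energy is $-g^2\int_k\langle M[s+(\lambda+D)k^2-g\bar M]^{-1}M\rangle$. Its term linear in $\bar M$ gives

$$Z_1=1-\frac{f(1-\Theta)\,w}{(1+w)^2}\,l .$$

A background $\bar S$ with wavevector $\mathbf p$ drives the mode $\mathbf k$ to the variance $g^2|\bar S|^2/\{\lambda k^2[\lambda k^2+D(\mathbf k-\mathbf p)^2]\}$. We weight this with $\mathbf k$ and expand to first order in $\mathbf p$. The induced current is parallel to that of the background, and

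$$Z_2=1+\frac{f(1-\Theta)}{2(1+w)^2}\,l .$$

The effective temperature ratio is multiplied by $Z_2Z_{\tilde\lambda}Z_D/(Z_1Z_\lambda Z_{\tilde D})$, which yields Eq. (3.17).

In the arXiv versions of Refs. [7,8], both vertex corrections carry a factor $n-1$, and the second has the opposite sign. We have not compared with the erratum to Ref. [8]. The Ward identity invoked in those papers does not fix $Z_1$ for $n>2$, because passing to a rotating frame also rotates the fluctuations of $M$. Sections II–III D do not depend on this appendix.

## REFERENCES

[1] G. Grinstein, C. Jayaprakash, and Y. He, Phys. Rev. Lett. **55**, 2527 (1985); K. E. Bassler and B. Schmittmann, *ibid.* **73**, 3343 (1994).

[2] L. M. Sieberer, S. D. Huber, E. Altman, and S. Diehl, Phys. Rev. Lett. **110**, 195301 (2013); U. C. Täuber and S. Diehl, Phys. Rev. X **4**, 021010 (2014); E. Sezik, arXiv:2607.24252.

[3] J. T. Young, A. V. Gorshkov, M. Foss-Feig, and M. F. Maghrebi, Phys. Rev. X **10**, 011039 (2020); R. Daviet, C. P. Zelle, A. Rosch, and S. Diehl, Phys. Rev. Lett. **132**, 167102 (2024).

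[4] L. Sasvári, F. Schwabl, and P. Szépfalusy, Physica A **81**, 108 (1975).

[5] P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. **49**, 435 (1977).

[6] C. De Dominicis and L. Peliti, Phys. Rev. B **18**, 353 (1978).

[7] U. C. Täuber and Z. Rácz, Phys. Rev. E **55**, 4120 (1997); arXiv:cond-mat/9610159.

[8] U. C. Täuber, J. E. Santos, and Z. Rácz, Eur. Phys. J. B **7**, 309 (1999), with an erratum in Vol. 9; arXiv:cond-mat/9807207.

[9] U. C. Täuber, V. K. Akkineni, and J. E. Santos, Phys. Rev. Lett. **88**, 045702 (2002).

[10] L. Sasvári and P. Szépfalusy, Physica A **87**, 1 (1977).

[11] R. H. Kraichnan, J. Math. Phys. **2**, 124 (1961); G. 't Hooft, Nucl. Phys. B **72**, 461 (1974).

[12] V. E. Zakharov, V. S. L'vov, and G. Falkovich, *Kolmogorov Spectra of Turbulence I* (Springer, Berlin, 1992).

[13] A. Kuznetsov, A. E. Kyprianou, and J. C. Pardo, Ann. Appl. Probab. **22**, 1101 (2012).
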